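\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cpm}{c\phi_m}
\newcommand{\Mb}{\overline{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Frobenius partitions with a composite number of colors]{Ramanujan congruences for generalized Frobenius partitions with a composite number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $m$-colored Frobenius partition function satisfies congruences $\cpm(\ell n+\beta)\equiv0\pmod\ell$ when $\ell\mid m$, and in eight families with $\ell\in\{5,7,11\}$. Ahlgren and Castillo showed that there are no others for $m=5,7,11,13$, and Chen treated all prime $m$ under the assumption $24\beta\equiv m\pmod\ell$. With no assumption on $\beta$, we show that the list is complete in three ranges: for every $\ell$ when $m$ is a prime power or two or four times one; for every $\ell>m$ when $m$ or $m/2$ has at most two distinct prime factors; and for every $m$ when $\ell\le\max(13,2\sqrt m)$. We also prove that, for all but finitely many $m$, any congruence with $\ell\nmid m$ has $24\beta\equiv m\pmod\ell$.
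\end{abstract}

\maketitle

\section{Introduction}

The $m$-colored generalized Frobenius partitions of Andrews \cite{Andrews} are counted by a function $\cpm$, which is the partition function $p$ when $m=1$. By \cite[(5.14)]{Andrews}, the series $\sum\cpm(n)q^n$ is the coefficient of $\zeta^0$ in $P^m$, where
\begin{equation}\label{eq:P}
P:=\prod_{n\ge0}(1+\zeta q^{n+1})(1+\zeta^{-1}q^n).
\end{equation}
We ask for which primes $\ell$ and residues $0\le\beta<\ell$ there is a Ramanujan congruence
\begin{equation}\label{eq:cong}
\cpm(\ell n+\beta)\equiv0\pmod\ell\qquad\text{for all }n\ge0.
\end{equation}
It is known (see \cite{Andrews,GS,Chen} and the references there) that \eqref{eq:cong} holds in each of the following situations:
\begin{enumerate}
\item[(A)] $\ell\mid m$ and $\beta\ne0$;
\item[(B)] $24\beta\equiv m\pmod\ell$, and the pair $(\ell,\ m\bmod\ell)$ is one of
\begin{equation}\label{eq:list}
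(5,1),\ (5,2),\ (7,1),\ (7,4),\ (7,5),\ (11,1),\ (11,5),\ (11,7).
\end{equation}
\end{enumerate}
Call the pair $(m,\ell)$ \emph{standard} if every congruence \eqref{eq:cong} is of type (A) or (B). It is natural to conjecture that all pairs are standard.

For $m=1$ this is the theorem of Ahlgren and Boylan \cite{AB}, which builds on work of Kiming and Olsson \cite{KO}, and for $m=2$ it is due to Dewar \cite{Dewar}. Ahlgren and Castillo \cite{AC} settled $m=5,7,11,13$, with a separate computation for each $m$. For $\ell\nmid6m$, the relation $24\beta\equiv m\pmod\ell$ is known to be necessary when $m$ is prime and $\ell>m$ \cite[Proposition 3.1]{AC}, and when $m(m-24)$ is a non-residue modulo $\ell$ \cite{GJ}.

The closest earlier work is that of Chen \cite{Chen}. The generating function of $\cpm$ is one of the $\lfloor m/2\rfloor+1$ components of a vector-valued modular form. Chen proved that \emph{all} of the components satisfy the analogue of (B) exactly for the pairs \eqref{eq:list} (Theorem~\ref{thm:chen} below). For prime $m$ he deduced the classification of the congruences \eqref{eq:cong} with $24\beta\equiv m\pmod\ell$. He left open composite $m$ and the other residues $\beta$, and he gave numerical evidence that for composite $m$ one component can have a congruence which the others lack.

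Our results concern the single function $\cpm$ and arbitrary $\beta$. Let $m^*:=m/\gcd(2,m)$, and define
\begin{equation}\label{eq:s}
s(m):=\gcd(2,m)\cdot\min\{a+b:\ a,b\ge1,\ ab=m^*,\ \gcd(a,b)=1\}.
\end{equation}
Then $s(m)\ge2\sqrt m$ for all $m$, and $s(m)>m$ when $m^*$ is $1$ or a prime power.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $\ell$ be prime. The pair $(m,\ell)$ is standard in each of the following cases.
\begin{enumerate}
\item $m=p^\alpha$, $2p^\alpha$ or $4p^\alpha$ with $p$ prime, and $\ell$ is arbitrary.
\item $m^*$ has at most two distinct prime factors, and $\ell>m$.
\item $m$ is arbitrary, and its least non-negative residue modulo $\ell$ is smaller than $s(m)$. This holds whenever $\ell\le2\sqrt m$.
\item $\ell\le13$ and $m$ is arbitrary, or $m\le32$ and $\ell$ is arbitrary.
\end{enumerate}
\end{theorem}

The residue class can be determined with no condition on the factorization of $m$.

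\begin{theorem}\label{thm:residue}
There is an absolute constant $m_0$ with the following property. Suppose that \eqref{eq:cong} holds with $\ell\nmid m$. If $\ell>m$ or $m\ge m_0$, then $24\beta\equiv m\pmod\ell$.
\end{theorem}

\begin{remark}
We do not prove the full conjecture. Any counterexample has $\ell>\max(13,2\sqrt m)$, and either $m^*$ has at least three distinct prime factors, or it has two and $\ell<m$.

Theorem 2.2 of \cite{GS} asserts that \eqref{eq:cong} for $m$ implies \eqref{eq:cong} for $m+\ell N$. Together with Theorem~\ref{thm:main}(3) this would give the conjecture. However, the constant term of $P^{\ell N}P^m$ modulo $\ell$ involves the coefficients of all the powers $\zeta^{\ell i}$ in $P^m$. The argument in \cite{GS} therefore needs the congruence for all components, and we do not use that statement.
\end{remark}

Section~\ref{sec:background} collects the facts we need about modular forms. In Section~\ref{sec:consequences} we show that \eqref{eq:cong} spreads to certain sums of components; when $m^*$ has several prime factors these sums span only part of the vector-valued form. We compensate for this in two ways. In Section~\ref{sec:k} we recover the missing components by linear algebra over a field of $\ell$-th powers. In Section~\ref{sec:two} we show that, for two prime factors, the Wronskian of the sums is a multiple of a power of the eta function, so that they can be treated on their own. Section~\ref{sec:small} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:large} proves Theorem~\ref{thm:residue}.

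\section{Background}\label{sec:background}

Write $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, $\zeta:=e(z)$, and let $\eta$ be the Dedekind eta function. The Jacobi triple product gives
\[
F(\tau,z):=q^{\frac1{12}}\zeta^{\frac12}P=\eta^{-1}\sum_{r\in\frac12+\Z}q^{r^2/2}\zeta^r.
\]
Taking $m$-th powers, we obtain
\begin{equation}\label{eq:Fm}
F^m=\sum_{j\in\Z}h_{m,j}\,q^{\frac{(j-m/2)^2}{2m}}\zeta^{j-\frac m2},\qquad
h_{m,j}:=\eta^{-m}\sum_{\substack{x\in\Z^m\\x_1+\dots+x_m=j}}q^{\frac12\left(\sum x_i^2-j^2/m\right)}.
\end{equation}
We write $h_j$ when $m$ is understood. The last sum is the theta series of a coset of the root lattice $A_{m-1}$, and it depends only on $\pm j$ modulo $m$. We have $h_0=\sum\cpm(n)q^{n-m/24}$, and for $0\le j\le m$ we have
\begin{equation}\label{eq:lead}
h_j\in q^{\nu_j}\left(\binom mj+q\Z[\![q]\!]\right),\qquad \nu_j:=\frac{j(m-j)}{2m}-\frac m{24}.
\end{equation}
The exponents $\nu_j$ increase strictly for $0\le j\le m/2$, since
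\begin{equation}\label{eq:diff}
\nu_j-\nu_{j'}=\frac{(j-j')(m-j-j')}{2m}.
\end{equation}
On $\Z/m\Z$ define the quadratic form $Q(j):=(m-1)j^2/2m \bmod 1$. Its bilinear form is $\langle j,j'\rangle=-jj'/m$. The transformation laws for theta series (compare \cite[Theorem 1.1]{CZ}) give
\begin{equation}\label{eq:trans}
h_j(\tau+1)=e\left(Q(j)-\tfrac m{24}\right)h_j(\tau),\qquad
h_j(-1/\tau)=\frac{(-i\tau)^{-1/2}}{\sqrt m}\sum_{j'\bmod m}e(\langle j,j'\rangle)h_{j'}(\tau).
\end{equation}

Suppose now that $\ell\nmid6m$. All exponents above lie in $\Z_{(\ell)}$, so the Legendre symbol $\chi:=\left(\frac{\cdot}{\ell}\right)$ is defined on them and $\theta:=q\,\frac d{dq}$ acts modulo $\ell$. Set
\[
D_0:=\theta^{\ell-1}-1,\qquad D_\varepsilon:=\theta^{\frac{\ell+1}2}+\varepsilon\theta\quad(\varepsilon=\pm1).
\]
By Euler's criterion, for $\varepsilon\in\{0,\pm1\}$ we have
\begin{equation}\label{eq:D}
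D_\varepsilon\sum a(x)q^x\equiv0\pmod\ell\iff a(x)\equiv0\pmod\ell\ \text{ whenever }\chi(x)=\varepsilon.
\end{equation}
In this notation Chen's result reads as follows; his function $f_{m,m/2-j}$ is our $h_{m,j}$.

\begin{theorem}[{\cite[Theorem 1.1]{Chen}}]\label{thm:chen}
Suppose that $\ell\nmid6m$. Then $D_0h_{m,j}\equiv0\pmod\ell$ for all $j$ if and only if $(\ell,\ m\bmod\ell)$ appears in \eqref{eq:list}.
\end{theorem}

Fix a prime of $\overline{\mathbb Q}$ above $\ell$. Let $\Mb_\kappa$ be the $\overline\F_\ell$-space of reductions of those holomorphic modular forms of integral weight $\kappa$ on $\Gamma(24m)$ whose coefficients are integral at this prime. The filtration $w(\varphi)$ of a non-zero reduction $\varphi$ is the least $\kappa$ with $\varphi\in\Mb_\kappa$.

\begin{lemma}\label{lem:modl}
Suppose that $\ell\nmid6m$.
\begin{enumerate}
\item We have $\Mb_\kappa\subseteq\Mb_{\kappa+\ell-1}$ and $\theta\Mb_\kappa\subseteq\Mb_{\kappa+\ell+1}$. Non-zero forms whose weights are pairwise incongruent modulo $\ell-1$ are linearly independent.
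\item If $\ell\nmid w(\varphi)$, then $w(\theta\varphi)=w(\varphi)+\ell+1$.
\item The slash action of $\SL_2(\Z)$ descends to $\Mb_\kappa$, and it commutes with $\theta$ and with the inclusions in (1).
\end{enumerate}
\end{lemma}

For (1) and (2) see \cite{Katz} and \cite[\S4]{Gross}. Part (3) follows from the $q$-expansion principle \cite[VII, Corollary 3.12]{DR} and the congruences
\begin{equation}\label{eq:serre}
E_{\ell-1}\equiv1,\qquad \theta\varphi\equiv E_{\ell-1}\,\partial\varphi+\tfrac\kappa{12}E_{\ell+1}\varphi\pmod\ell.
\end{equation}
Here $E_\kappa$ is the normalized Eisenstein series, and $\partial:=\theta-\frac\kappa{12}E_2$ is the Serre derivative in weight $\kappa$.

\section{Consequences of a congruence for $\cpm$}\label{sec:consequences}

Let $O_m$ be the group of residues $u$ modulo $m$ such that $u\equiv\pm1\pmod{p^\alpha}$ for each prime power $p^\alpha$ exactly dividing $m$, the signs being independent. It acts on $\Z/m\Z$ by multiplication and preserves $Q$. Let $J_m\subseteq[0,m/2]$ be the set consisting of the least non-negative element of each orbit. For $j\in J_m$ define
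\begin{equation}\label{eq:H}
H_j:=\sum_{j'\in O_mj}h_{j'}=\lambda_jq^{\nu_j}+\cdots.
\end{equation}
By \eqref{eq:lead} and \eqref{eq:diff}, $\lambda_j$ is $\binom mj$ or $2\binom mj$. The two propositions of this section are the starting point for all that follows.

\begin{proposition}\label{prop:spread}
Suppose that $\ell\nmid6m$ and that \eqref{eq:cong} holds. Let $\varepsilon:=\chi(\beta-m/24)$. Then $D_\varepsilon H_j\equiv0\pmod\ell$ for every $j\in J_m$.
\end{proposition}

\begin{proposition}\label{prop:KO}
If $\ell\ge5$ and $\ell>m$, then $D_\varepsilon h_0\not\equiv0\pmod\ell$ for $\varepsilon=\pm1$.
\end{proposition}

We first need a fact about the Weil representation of a cyclic group. Its analogue over $\mathbb C$ is familiar, but we require it in characteristic $\ell$. For $v:\Z/m\Z\to\overline\F_\ell$ define
\[
(\sT v)(j):=e(Q(j))v(j),\qquad(\sS v)(j):=\sum_{j'}e(\langle j,j'\rangle)v(j').
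\]
Let $\delta_0$ be the characteristic function of $0$.

\begin{lemma}\label{lem:weil}
Suppose that $\ell\nmid6m$. A space $X$ of functions which contains $\delta_0$ and is stable under $\sT$ and $\sS$ contains every $O_m$-invariant function.
\end{lemma}

\begin{proof}
The group $\Z/m\Z$ is the orthogonal sum of its $p$-parts $\Z/p^\alpha\Z$. On these we have $Q(x)=cx^2/p^\alpha$ for odd $p$ and $Q(x)=cx^2/2^{\alpha+1}$ for $p=2$, with $p\nmid c$. Accordingly $\sT=\bigotimes\sT_p$ and $\sS=\bigotimes\sS_p$. The order of $\sT_p$ is a power of $p$, so $\sT_p$ is a power of $\sT$ and $\sS_p\sT_p\sS_p^{-1}$ is a power of $\sS\sT\sS^{-1}$. Completing the square gives
\[
\sT_p\left(\sS_p\sT_p\sS_p^{-1}\right)\sT_p=p^{-\alpha}g\,\sS_p,\qquad g:=\sum_{x\bmod p^\alpha}e(Q(x)).
\]
Since $|g|^2=p^\alpha$, the reduction of $g$ is non-zero. Hence $X$ is stable under every $\sT_p$ and $\sS_p$.

The $O_m$-invariant functions form the tensor product of the spaces of even functions on the $p$-parts. It therefore suffices to show that $\delta_0$ generates all even functions on $\Z/p^\alpha\Z$. The pairing $\sum v(x)v'(x)$ is non-degenerate on even functions, and $\sT_p$, $\sS_p$ are self-adjoint for it. So we must show that a stable space $Y$ of even functions, all vanishing at $0$, is zero. We use induction on $\alpha$.

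Let $v\in Y$. For every $n$ we have
\[
\sum_xe(nQ(x))v(x)=(\sS_p\sT_p^nv)(0)=0,
\]
so the sum of $v$ over each fiber of $Q$ vanishes. The fiber through a unit $x$ is $\{\pm x\}$. Thus $v$ is supported on the multiples of $p$. The same is true of $\sS_pv$, which means that $v$ is invariant under translation by $p^{\alpha-1}$. If $\alpha\le2$, these two facts and $v(0)=0$ give $v=0$. If $\alpha\ge3$, the map $v(x)\mapsto v(px)$ embeds $Y$ in the even functions on $\Z/p^{\alpha-2}\Z$. It intertwines $\sT_p$ and $p^{-1}\sS_p$ with the corresponding operators for the form $Q(px)$, so $Y=0$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Choose an odd $t$ with $\ell t>m$, and set $\kappa:=(\ell t-1)/2$. The function $\eta$ is a combination of theta series for the lattice $\sqrt{12}\,\Z$. Hence $\eta^{\ell t}h_j$ is a combination of theta series of cosets of an even lattice of rank $2\kappa$ and level dividing $24m$. So for each $v:\Z/m\Z\to\overline\F_\ell$ we have
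\[
\varphi_v:=\eta^{\ell t}\sum_jv(j)h_j\in\Mb_\kappa.
\]
Since $\theta\eta^{\ell t}\equiv0$, multiplication by $\eta^{\ell t}$ commutes with $\theta$ modulo $\ell$.

Put $\varphi:=\varphi_{\delta_0}$ and $b:=\beta-m/24\in\F_\ell$. The congruence \eqref{eq:cong} says that $(\theta-b)^{\ell-1}\varphi=\varphi$. If $b=0$, this is $D_0\varphi=0$. If $b\ne0$, we argue as in \cite{KO}. The binomial theorem gives
\[
\sum_{i=1}^{\ell-1}b^{-i}\theta^i\varphi=0.
\]
The terms with weight congruent to $\kappa+2$ modulo $\ell-1$ are those with $i=1$ and $i=(\ell+1)/2$. By Lemma~\ref{lem:modl}(1) their sum vanishes, which is to say that $D_\varepsilon\varphi=0$.

The two terms of $D_\varepsilon$ raise the weight by the same amount modulo $\ell-1$. By Lemma~\ref{lem:modl}(3), the kernel of $D_\varepsilon$ in $\Mb_\kappa$ is therefore stable under $\SL_2(\Z)$. By \eqref{eq:trans}, the space $\{v:D_\varepsilon\varphi_v=0\}$ is then stable under $\sT$ and $\sS$. It contains $\delta_0$, so by Lemma~\ref{lem:weil} it contains the characteristic function of every orbit.
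\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KO}]
We may take $t=1$ above. The form $\varphi=\eta^\ell h_0$ is non-zero and has weight $(\ell-1)/2<\ell-1$, so this weight is its filtration. Lemma~\ref{lem:modl}(2) gives
\[
w(\theta^i\varphi)=\tfrac{\ell-1}2+i(\ell+1),\qquad0\le i\le\tfrac{\ell+1}2.
\]
In particular $\theta^{(\ell+1)/2}\varphi\ne\pm\theta\varphi$.
\end{proof}

\section{The case $k<s(m)$}\label{sec:k}

In this section $\ell\nmid6m$, and we write $m=\ell N+k$ with $0<k<\ell$. We begin by showing that small integers are least in their orbits.

\begin{lemma}\label{lem:minimal}
If $0\le j\le m/2$ and $j\notin J_m$, then $2j\ge s(m)$.
\end{lemma}

\begin{proof}
There are $u\in O_m$ and $0\le j'<j$ with $j'\equiv uj\pmod m$. Let $g:=\gcd(2,m)$. Sorting the prime powers according to the sign of $u$, we find coprime $a,b$ with $ab=m^*$ such that $u\equiv1\pmod{ga}$ and $u\equiv-1\pmod{gb}$. The positive integers $j-j'$ and $j+j'$ are then divisible by $ga$ and $gb$ respectively. Hence $2j\ge g(a+b)\ge s(m)$.
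\end{proof}

Let $C$ be the kernel of $\theta$ in the field $\F_\ell(\!(q^{1/24mk})\!)$. It is the subfield of series with all exponents in $\ell\Z_{(\ell)}$, and the operators $D_\varepsilon$ are $C$-linear. Let $V$ be the $C$-span of the reductions of the $h_{k,i}$, so that $\dim_CV\le\lfloor k/2\rfloor+1$.

\begin{lemma}\label{lem:basis}
The reduction of every $h_{m,j}$ lies in $V$. If $k<s(m)$, then the reductions of the orbit sums $H_j$ for $m$, with $0\le j\le k/2$, form a basis of $V$ over $C$.
\end{lemma}

\begin{proof}
As in \cite{GS,Chen}, we start from $F^m\equiv F(\ell\tau,\ell z)^NF^k\pmod\ell$. Write
\[
F(\ell\tau,\ell z)^N=\sum_i\psi_i\,\zeta^{\ell(i-N/2)},\qquad\psi_i\in C.
\]
Comparing coefficients of $\zeta^{j-m/2}$ in \eqref{eq:Fm} gives
\[
h_{m,j}\equiv\sum_i\psi_i\,q^{\mu_i}\,h_{k,j-\ell i},\qquad
\mu_i:=\frac{(j-\ell i-k/2)^2}{2k}-\frac{(j-m/2)^2}{2m}.
\]
Since $m\equiv k\pmod\ell$, we have $\mu_i\in\ell\Z_{(\ell)}$. The orders of the terms tend to infinity, so we may group them according to the class of $\pm(j-\ell i)$ modulo $k$. This proves the first assertion.

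Suppose that $k<s(m)$. By Lemma~\ref{lem:minimal}, every $j$ with $0\le j\le k/2$ lies in $J_m$. For these $j$ we have $\binom mj\equiv\binom kj\not\equiv0\pmod\ell$, so the reduction of $H_j$ has order $\nu_j$. If $0\le j'<j\le k/2$, then $j-j'$ and $k-j-j'$ lie strictly between $0$ and $\ell$, and \eqref{eq:diff} shows that $\nu_j\not\equiv\nu_{j'}\pmod\ell$. Non-zero $C$-multiples of distinct $H_j$ therefore have distinct orders. So these $\lfloor k/2\rfloor+1$ elements of $V$ are linearly independent over $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) when $\ell\nmid6m$]
Suppose that \eqref{eq:cong} holds, and let $\varepsilon=\chi(\beta-m/24)$. By Proposition~\ref{prop:spread} and Lemma~\ref{lem:basis}, $D_\varepsilon$ annihilates a basis of $V$. Hence $D_\varepsilon h_{k,i}\equiv0\pmod\ell$ for all $i$. Proposition~\ref{prop:KO}, applied with $k$ in place of $m$, shows that $\varepsilon=0$. Theorem~\ref{thm:chen} then shows that $(\ell,k)$ appears in \eqref{eq:list}.
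\end{proof}

\section{The case of two prime factors}\label{sec:two}

Throughout this section $m^*=ab$, where $a,b>1$ are powers of distinct primes. Thus $m\ge12$. The sums $H_j$ no longer span the space of all components, and when $\ell>m$ the argument of the last section cannot recover the missing ones. We rely instead on the following identity.

\begin{lemma}\label{lem:sum}
Let $d:=|J_m|$. Then $d\ge6$ and
\[
\sum_{j\in J_m}\nu_j=\frac{d(2d-3)}{24}.
\]
\end{lemma}

\begin{proof}
For $0\le j\le m$ we have
\begin{equation}\label{eq:nu2}
\nu_j=\frac m{12}-\frac m2\left(\frac12-\frac jm\right)^2.
\end{equation}
Let $n:=\lfloor m/2\rfloor+1$. The formula for a sum of squares gives $\sum_{0\le j\le m/2}\nu_j=n(2n-3)/24$ for either parity of $m$. Let $d':=n-d$ be the number of $j\in[0,m/2]$ outside $J_m$. We claim that the mean of $\nu_j$ over these $j$ is $(4n-2d'-3)/24$. This gives the identity, because
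\[
n(2n-3)-d'(4n-2d'-3)=d(2d-3).
\]

Every $j/m$ can be written modulo $1$ as $x+y$, where $x$ is a multiple of $b/m$ and $y$ is a multiple of $a/m$. The group $O_m$ acts by changing the signs of $x$ and $y$ independently. So each orbit has the form $\{\pm x\pm y\}$ with $0\le x,y\le\frac12$. It consists of two classes modulo $\pm1$ exactly when $0<x,y<\frac12$. In that case $|x-y|<\min(x+y,\,1-x-y)$, so the class omitted from $J_m$ is that of $x+y$.

Suppose that $m=ab$ is odd. The omitted classes correspond bijectively to the pairs $x=r/a$, $y=t/b$ with $1\le r\le\frac{a-1}2$ and $1\le t\le\frac{b-1}2$. Thus $d'=(a-1)(b-1)/4$ and $d=(a+1)(b+1)/4$. The variable $x$ has mean $\frac14+\frac1{4a}$ and variance $\frac{(a+1)(a-3)}{48a^2}$, and similarly for $y$. The mean of $\frac m2(\frac12-x-y)^2$ is therefore
\[
\frac{ab}2\left(\frac1{8ab}+\frac1{24}\Bigl(1-\frac1a-\frac1b\Bigr)\right)=\frac{2d'+1}{24}.
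\]
The claim follows from \eqref{eq:nu2}, since $2m=4n-2$.

Suppose that $m=2ab$. Now $x=r/2a$ and $y=t/2b$ with $1\le r\le a-1$ and $1\le t\le b-1$. Each omitted class arises from exactly two pairs, namely $(r,t)$ and $(a-r,b-t)$; these are distinct because $a$ and $b$ are not both even. Thus $d'=(a-1)(b-1)/2$ and $d=(a+1)(b+1)/2$. The variable $x$ has mean $\frac14$ and variance $\frac{a-2}{48a}$, and similarly for $y$. The mean of $\frac m2(\frac12-x-y)^2$ is
\[
\frac{ab}{24}\Bigl(1-\frac1a-\frac1b\Bigr)=\frac{2d'-1}{24},
\]
and the claim follows since $2m=4n-4$. In both cases the formula for $d$ gives $d\ge6$.
\end{proof}

Let $f$ be the column vector $(H_j)_{j\in J_m}$. The $O_m$-invariant functions are stable under the operators in \eqref{eq:trans}, so $f$ is a vector-valued modular form of weight $-\frac12$ on $\SL_2(\Z)$, holomorphic on the upper half-plane. Its iterated Serre derivative $\partial^if$ has weight $2i-\frac12$ and the same multiplier.

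The next lemma uses the Wronskian method of Mason \cite{Mason}. A similar evaluation, for the characters of the Virasoro minimal models, appears in work of Milas \cite{Milas}.

\begin{lemma}\label{lem:wronskian}
Suppose that $\ell>m$. The vectors $f,\partial f,\dots,\partial^{d-1}f$ have non-zero determinant modulo $\ell$. Moreover
\[
\partial^df=\sum_{i=0}^{d-1}g_i\,\partial^if,
\]
where $g_i$ is a holomorphic modular form of weight $2(d-i)$ on $\SL_2(\Z)$ with coefficients in $\Z_{(\ell)}$.
\end{lemma}

\begin{proof}
The $j$-th entry of $\partial^if$ lies in $q^{\nu_j}\Z_{(\ell)}[\![q]\!]$. Its first coefficient is $\lambda_j\pi_i(\nu_j)$, where $\pi_i$ is a monic polynomial of degree $i$ which does not depend on $j$. Hence
\[
W:=\det(f,\partial f,\dots,\partial^{d-1}f)=c\,q^{\sum\nu_j}+\cdots,\qquad c=\prod_j\lambda_j\prod_{j'<j}(\nu_j-\nu_{j'}).
\]
Since $\ell>m$, \eqref{eq:H} and \eqref{eq:diff} show that $c$ is a unit in $\Z_{(\ell)}$.

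The weight of $W$ is $d(d-1)-\frac d2=d(2d-3)/2$. By Lemma~\ref{lem:sum}, the quotient $W/\eta^{d(2d-3)}$ has weight $0$ and expansion $c+O(q)$ in integral powers of $q$. It transforms by a character of $\SL_2(\Z)$ which is trivial on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and is therefore trivial. Being holomorphic, the quotient is constant. So $W=c\,\eta^{d(2d-3)}$ has no zeros in the upper half-plane.

By Cramer's rule $g_i=W_i/W$, where $W_i$ is obtained from $W$ by replacing the column $\partial^if$ with $\partial^df$. The determinant $W_i$ has the multiplier of $W$, its weight is larger by $2(d-i)$, and it lies in $q^{\sum\nu_j}\Z_{(\ell)}[\![q]\!]$. The lemma follows.
\end{proof}

We can now locate the low point of the theta cycle of $f$. The argument is modeled on \cite{AB}, \cite[Proposition 3.2]{AC} and \cite[Theorem 2.4]{Chen}.

\begin{lemma}\label{lem:low}
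Suppose that $\ell>m$ and that $\theta^{\ell-1}f\equiv f\pmod\ell$. Then there are $c_1,c_2\in\F_\ell$ such that
\[
\theta^{\frac{\ell+3}2}f\equiv c_1\,\partial^2f+c_2\,E_4f\pmod\ell.
\]
\end{lemma}

\begin{proof}
Let $R$ be the graded polynomial ring over $\F_\ell$ on the symbols $E_4$ and $E_6$, and let $A,B\in R$ represent $E_{\ell-1}$ and $E_{\ell+1}$. By \cite[Theorem 2]{SD}, $A$ and $B$ are coprime, and the kernel of the $q$-expansion map on $R$ is generated by $A-1$. In particular, two homogeneous elements with the same non-zero expansion differ by a power of $A$.

Let $\mathcal M$ be the free graded $R$-module on the symbols $f,\partial f,\dots,\partial^{d-1}f$. By Lemma~\ref{lem:wronskian}, $\partial$ acts on $\mathcal M$ compatibly with $q$-expansions. By the same lemma, the expansion of an element of $\mathcal M$ determines the expansions of its coordinates. So two homogeneous elements of $\mathcal M$ with the same non-zero expansion $g$ also differ by a power of $A$. Define $w(g)$ to be the weight of the representative of $g$ which is not divisible by $A$.

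If $\Phi\in\mathcal M$ has weight $\kappa$ and expansion $g$, then $A\,\partial\Phi+\frac\kappa{12}B\Phi$ has expansion $\theta g$, as in \eqref{eq:serre}. Since $A$ and $B$ are coprime, we obtain
\begin{equation}\label{eq:step}
w(\theta g)=w(g)+\ell+1\qquad\text{if }w(g)\notin\ell\Z_{(\ell)}.
\end{equation}

Let $G$ be the reduction of $\theta^{(\ell+3)/2}f$. By hypothesis $\theta^{(\ell-5)/2}G\equiv f$, so $G\ne0$. Since $w(f)=-\frac12$, there is an integer $t\ge0$ with
\[
w(G)=-\tfrac12+\tfrac{\ell+3}2(\ell+1)-t(\ell-1)\equiv t+1\pmod\ell.
\]
Suppose that $t\le(\ell+3)/2$. Then $w(G)>0$, and $0<t+1+i<\ell$ for $0\le i<(\ell-5)/2$. Applying \eqref{eq:step} $(\ell-5)/2$ times gives $w(f)\ge w(G)>0$, which is false.

Therefore $t\ge(\ell+5)/2$, and $G$ is represented by an element of $\mathcal M$ of weight $\frac72$. As $R$ has no non-zero element of weight $2$, every such element is a combination of $\partial^2f$ and $E_4f$.
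\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) when $m^*$ has two prime factors]
Suppose that \eqref{eq:cong} holds with $\ell>m$. By Propositions~\ref{prop:spread} and \ref{prop:KO} we have $D_0f\equiv0\pmod\ell$, so Lemma~\ref{lem:low} applies. We finish as in \cite[Lemma 3.4]{Chen}. Comparing the coefficients of $q^{\nu_j}$ in the $j$-th entry and cancelling $\lambda_j$ gives
\[
\chi(\nu_j)\,\nu_j^2\equiv c_1\left(\nu_j+\tfrac1{24}\right)\left(\nu_j-\tfrac18\right)+c_2\pmod\ell.
\]
Each $\nu_j$ is thus a root modulo $\ell$ of one of the two polynomials
\[
c_1\left(x+\tfrac1{24}\right)\left(x-\tfrac18\right)+c_2\pm x^2.
\]
Neither polynomial is zero, since the coefficients $c_1\pm1$ and $-c_1/12$ cannot both vanish. The $\nu_j$ are distinct modulo $\ell$ by \eqref{eq:diff}, so $d\le4$. This contradicts Lemma~\ref{lem:sum}.
\end{proof}

\section{The case of small $\ell$ or small $m$}\label{sec:small}

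Put $x:=\zeta^{-1}$ and $y:=\zeta q$. Then $P$ is a unit of $\Z[\![x,y]\!]$, and $\cpm(n)$ is the coefficient of $x^ny^n$ in $P^m$. We take this as the definition of $\cpm(n)$ for every integer $m$. Note that $\cpm(0)=1$ and $\cpm(1)=m^2$. The congruence $P^{\ell^\alpha}\equiv P(x^{\ell^\alpha},y^{\ell^\alpha})\pmod\ell$ shows that
\begin{equation}\label{eq:periodic}
\cpm(n)\equiv c\phi_{m'}(n)\pmod\ell\qquad\text{if }n<\ell^\alpha\text{ and }m\equiv m'\pmod{\ell^\alpha}.
\end{equation}
Euler's expansion of $\prod_{n\ge0}(1+xq^n)^{-1}$ gives
\begin{equation}\label{eq:minus}
\sum_{n\ge0}c\phi_{-1}(n)q^n=\sum_{r\ge0}\frac{q^r}{(1-q)^2\cdots(1-q^r)^2}.
\end{equation}
The coefficients for $0\le n\le10$ are
\[
1,\ 1,\ 3,\ 6,\ 12,\ 21,\ 38,\ 63,\ 106,\ 170,\ 272.
\]

\begin{lemma}\label{lem:small}
The pair $(m,\ell)$ is standard if $\ell\mid6m$, and also if $\ell=11$ and $m\equiv-1\pmod{11}$.
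\end{lemma}

\begin{proof}
Since $\cpm(0)=1$, we never have $\beta=0$. This settles the case $\ell\mid m$. If $\ell\nmid m$, then $\cpm(1)=m^2$ excludes $\beta=1$, which settles $\ell=2$.

For $\ell=3$ it remains to exclude $\beta=2$, and we use \eqref{eq:periodic}. If $m\equiv1\pmod3$, then $\cpm(2)\equiv p(2)=2$. If $m\equiv2,5,8\pmod9$, then modulo $3$ we have, respectively,
\[
\cpm(5)\equiv c\phi_2(5)=80,\qquad\cpm(5)\equiv c\phi_5(5)=7876,\qquad\cpm(8)\equiv c\phi_{-1}(8)=106.
\]
None of these numbers is divisible by $3$.

Finally, none of the first eleven coefficients of \eqref{eq:minus} is divisible by $11$, so the last assertion follows from \eqref{eq:periodic}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Part (3) follows from Section~\ref{sec:k} and Lemma~\ref{lem:small}. If $m^*$ has at most one prime factor, then $s(m)>m$, so (3) applies to every $\ell$. With Section~\ref{sec:two} this proves (2). It also proves (1), except when $m=4p^\alpha$ with $p$ odd, $\alpha\ge1$ and $\ell<m$.

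When $\ell<m$, the residue $k$ of $m$ modulo $\ell$ satisfies $k<m/2$. Since $s(4p^\alpha)=2p^\alpha+4>m/2$, the remaining case of (1) follows from (3).

We turn to (4). The integers $m\le36$ for which $m^*$ has more than one prime factor are listed below, and in each case $m^*$ has exactly two.
\[
\begin{array}{c|cccccccccc}
m&12&15&20&21&24&28&30&33&35&36\\\hline
s(m)&10&8&14&10&14&18&16&14&12&22
\end{array}
\]
If $m>36$, then $s(m)>12$, so (3) covers all $\ell\le13$. By (2) and (3), it remains to treat the $m$ in the table for which $\ell<m$ and $s(m)\le k<\min(\ell,m/2)$. Under either hypothesis in (4), the only such pair is $(m,\ell)=(21,11)$. This pair is covered by Lemma~\ref{lem:small}.
\end{proof}

\section{The case of large $m$}\label{sec:large}

We use two estimates for character sums (see \cite[Chapters 11 and 12]{IK}). The first follows from Weil's bound by completion: if $g$ is a quadratic polynomial modulo $\ell$ with non-zero discriminant and $Y<\ell$, then
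\begin{equation}\label{eq:weilbound}
\sum_{0\le j\le Y}\chi(g(j))\ll\sqrt\ell\,\log\ell.
\end{equation}
The second follows from Burgess's bound: for $X=\lfloor\ell^{1/3}\rfloor$ we have, uniformly in $\nu\in\F_\ell$,
\begin{equation}\label{eq:burgess}
\sum_{1\le n\le X}\chi(\nu+n)=o(X)\qquad\text{as }\ell\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
By the proof of Lemma~\ref{lem:small} we may assume that $\ell\ge5$. Suppose that \eqref{eq:cong} holds with $\varepsilon=\chi(\beta-m/24)=\pm1$. Propositions~\ref{prop:spread} and \ref{prop:KO} show that $\ell<m$, which proves the assertion for $\ell>m$.

Let $k$ be the residue of $m$ modulo $\ell$. Theorem~\ref{thm:main}(3) gives $k\ge s(m)$, so that
\[
2\sqrt m\le k<\ell<m.
\]
It is therefore enough to reach a contradiction when $\ell$ is large. By Proposition~\ref{prop:spread} and \eqref{eq:D},
\begin{equation}\label{eq:vanish}
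\text{if $j\in J_m$ and $\chi(\nu_j+n)=\varepsilon$, then $\ell$ divides the coefficient of $q^{\nu_j+n}$ in $H_j$.}
\end{equation}
Recall also that $k<m/2$ and that $\ell\nmid\binom mj$ for $0\le j\le k$.

\emph{Suppose first that $k\ge Y:=\ell^{3/5}$.} If $0\le j\le Y$ and $j\notin J_m$, then $(j-j')(j+j')=tm$ for some $0\le j'<j$ and some $1\le t\le Y^2/m<\ell^{1/5}$. By the divisor bound and the inequality $m<\ell^2$, there are $O(\ell^{3/10})$ such $j$. For every other $j\le Y$, \eqref{eq:vanish} with $n=0$ gives $\chi(\nu_j)\ne\varepsilon$. But
\[
24m\,\nu_j=-12j^2+12mj-m^2
\]
is a quadratic polynomial in $j$ of discriminant $96m^2$. Thus $\bigl|\sum_{j\le Y}\chi(\nu_j)\bigr|=Y+O(\ell^{3/10})$, which contradicts \eqref{eq:weilbound}.

\emph{Suppose now that $k<\ell^{3/5}$.} Consider the pairs $(j,n)$ with $0\le j\le\sqrt\ell/2$ and $1\le n\le X$. By Lemma~\ref{lem:minimal} we have $j\in J_m$, and any other element $j'\in[0,m/2]$ of the orbit of $j$ satisfies $j'\ge\sqrt m$. Hence
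\[
\nu_{j'}-\nu_j\ge\tfrac14\sqrt m-\tfrac38>X.
\]
So the coefficient of $q^{\nu_j+n}$ in $H_j$ is $c(n,j)$ or $2c(n,j)$, where $c(n,j)$ is the corresponding coefficient of $h_j$. By \eqref{eq:Fm},
\[
c(n,j)=\sum_{|i|\le n}p_{n,i}\binom m{j+i},
\]
where $p_{n,i}$ is the coefficient of $q^n\zeta^{-i}$ in $\prod_{r\ge1}(1+\zeta q^r)^m(1+\zeta^{-1}q^r)^m$. In particular $p_{n,n}=\binom mn$. Clearing denominators gives
\[
c(n,j)\prod_{t=1}^n(j+t)(m-j+t)=\binom mjR_n(j),
\]
where
\[
R_n(x):=\sum_{|i|\le n}p_{n,i}\prod_{t=i+1}^n(x+t)\prod_{t=1-i}^n(m-x+t).
\]
The polynomial $R_n$ has degree at most $2n$. At $x=-n$ only the term $i=n$ survives, so
\[
R_n(-n)=\binom mn\prod_{t=1}^{2n}(m+t).
\]
This is not divisible by $\ell$, because $n\le k$ and $k+2n<\ell$. Therefore, for each $n$, we have $\ell\mid c(n,j)$ for at most $2n$ of our values of $j$.

By \eqref{eq:vanish}, at most $X(X+1)$ of our pairs have $\chi(\nu_j+n)=\varepsilon$. By \eqref{eq:burgess}, at least $X\sqrt\ell/6$ of them do. Since $X\le\ell^{1/3}$, this is impossible for large $\ell$.
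\end{proof}

\end{document}
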